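\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\newcommand{\ma}{\mathcal}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Optimal Collusion-Secure Fingerprinting Codes\\ With Polynomial-Time Tracing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A frameproof code prevents $w$ out of $n$ users from framing another user. A collusion-secure code also identifies one of the $w$, with small probability of error. We show that the shortest $q$-ary collusion-secure code has length $(2+o(1))w^2\ln n/(q-1)$ whenever $w\to\infty$ and $w=n^{o(1)}$. Below this length a single attack defeats every code. We attain this length with key generation, encoding and tracing in time polynomial in $w$ and $\ln n$. For every fixed $w$, the same construction attains the fingerprinting capacity in time polynomial in $\ln n$, where the original capacity-achieving codes need time about $n^w$.
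\end{abstract}

\begin{IEEEkeywords}
Fingerprinting, frameproof code, collusion-secure code, capacity, traitor tracing
\end{IEEEkeywords}

\section{Introduction}

To discourage piracy, a distributor hides a different word of $\ma A^N$ in each copy of a document, where $\ma A$ is an alphabet of size $q$. Several users may compare their copies and forge a new one. Boneh and Shaw \cite{BS} introduced two kinds of codes against such a coalition. Frameproof codes protect the innocent users. Collusion-secure codes also expose a guilty one, at the price of a secret key and a small probability of error. For both kinds, one wants to know how short the code can be over a small alphabet, and whether the best length can be reached efficiently. This paper treats these two questions for collusion-secure codes.

\subsection{Previous work}
Write $[n]=\{1,\ldots,n\}$. A word $y\in\ma A^N$ is a \emph{descendant} of $x_1,\ldots,x_c\in\ma A^N$ if $y_i\in\{x_{1i},\ldots,x_{ci}\}$ for every $i$. A code is \emph{$w$-frameproof} if no codeword is a descendant of at most $w$ others. For fixed $q$, the best rate of such codes lies between $\Omega(1/w^2)$ and $O(\log w/w^2)$; see Shangguan, Wang, Ge and Miao \cite{SWGM}, who also asked for constructions of good rate over small alphabets. Their question on short binary codes is tied to the Erd\H{o}s--Frankl--F\"uredi conjecture, for which see the recent papers \cite{HL}, \cite{HZ}.

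A \emph{scheme} of length $N$ for $n$ users consists of a random key $K$, an encoder $E_K:[n]\to\ma A^N$ and a tracer $T_K:\ma A^N\to[n]\cup\{\bot\}$. An \emph{attack} is a randomized map that takes the codewords of a coalition to a descendant $y$ of them. It may use unlimited computation, but it has no other access to $K$. The members of the coalition are called \emph{pirates}. The scheme is \emph{$(w,\varepsilon)$-secure} if $\Pr[T_K(y)\notin D]\le\varepsilon$ for every coalition $D\subseteq[n]$ with $1\le|D|\le w$ and every attack.

\begin{theorem}(\cite{Tar})\label{tardos}
There is a binary $(w,\varepsilon)$-secure scheme of length $O(w^2\ln(n/\varepsilon))$.
\end{theorem}

Tardos also proved that this order is optimal for binary schemes when, for instance, $n\ge w^2$. His tracer computes a score for each of the $n$ users.

The best constant for fixed $w$ is described by a game. Let $\pi$ be a probability distribution on the probability vectors over $\ma A$. Draw $P$ from $\pi$, draw $X_1,\ldots,X_w$ independently from $P$, and draw $Y$ from a channel $\theta(\cdot\mid X_1,\ldots,X_w)$. Call $\theta$ \emph{admissible} if its output is always one of its inputs. Measuring information in nats, put
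$$C_{w,q}=\sup_{\pi}\ \min_{\theta\ \mathrm{admissible}}\ \frac1w I(X_1,\ldots,X_w;Y\mid P),$$
where $\pi$ has finite support. This number is positive, because an admissible channel is not constant.

\begin{theorem}(\cite{AT}, \cite{Mou})\label{atm}
Fix $w$, $q$ and $\kappa<C_{w,q}$. As $N\to\infty$, there are $(w,o(1))$-secure schemes with $n\ge e^{\kappa N}$ users.
\end{theorem}

\begin{remark}
The number $C_{w,q}$ is known as the \emph{fingerprinting capacity}. Its optimality was conjectured in \cite{AT}, and a converse is given in \cite{Mou}. The formula $C_{w,q}\sim(q-1)/(2w^2)$ appears in \cite{AT}, \cite{HM} for $q=2$ and in \cite{BoS} for all $q$. In these results $n\to\infty$ is taken first. Our proofs use none of them.
\end{remark}

The tracers in Theorem \ref{atm} search through the coalitions, which takes time about $n^w$. The apparent tradeoff between rate and efficiency is discussed in \cite{AT} and \cite{Tar2}. For large $w$, the score functions of \cite{OSD} and \cite{Laa} approach the capacity while examining one user at a time, which for fixed $w$ is still exponential in $N$. Barg, Blakley and Kabatiansky \cite{BBK} obtained tracing time polynomial in $N$ by concatenation, at a much smaller rate. We are not aware of an earlier scheme of length $O(w^2\ln n)$ with tracing time polynomial in $w$ and $\ln n$.

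\subsection{Main results}
Our first result is an upper bound on the rate $(\ln n)/N$. It holds as soon as $n$ exceeds a fixed power of $w$.

\begin{theorem}\label{upper}
For all $q\ge2$ and $0<\eta<1$ there is a constant $A$ with the following property. If $w\ge A$, $n\ge w^A$ and
$$N\le\frac{(2-\eta)w^2\ln n}{q-1},$$
then every scheme of length $N$ has a coalition $D$ of size $w$ and an attack for which $\Pr[T_K(y)\in D]\le1/w$. The attack does not depend on the scheme.
\end{theorem}

Our second result is a matching construction. It shows that efficient tracing costs nothing in rate, for any coalition size.

\begin{theorem}\label{lower}
For all $q\ge2$ and $0<\eta<1$ there is a constant $A$ with the following property. For all $w\ge2$ and $n\ge w^A$ there is a $(w,n^{-1/A})$-secure scheme of length
$$N\le(1+\eta)\frac{\ln n}{C_{w,q}}$$
whose key generation, encoding and tracing take time at most $(w\ln n)^A$. If $w\ge A$, then also $N\le(2+\eta)w^2\ln n/(q-1)$.
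\end{theorem}

The two theorems give the following at once.

\begin{corollary}\label{sharp}
Fix $q\ge2$ and $0<\varepsilon<1$. If $w\to\infty$ and $w=n^{o(1)}$, then the least length of a $q$-ary $(w,\varepsilon)$-secure scheme for $n$ users is
$$(2+o(1))\frac{w^2\ln n}{q-1}.$$
\end{corollary}

We also obtain Theorem \ref{tardos}, for all parameters, with polynomial-time tracing (Corollary \ref{all}).

Section 2 collects definitions and two known lemmas. Section 3 proves the upper bound. Section 4 gives a concatenated construction that loses no rate, and Section 5 derives the lower bound from it. Section 6 lists what remains open.

\section{Preliminaries}

We first describe the model in which the inner codes will be analyzed.

\begin{definition}
The \emph{column model} with prior $\pi$, $c$ pirates and $M$ columns is as follows. Independently for each $i\in[M]$, draw $P_i$ from $\pi$ and then draw $X_{1i},\ldots,X_{ci}$ independently from $P_i$. An attack produces $Y_i\in\{X_{1i},\ldots,X_{ci}\}$ for all $i$, in such a way that $Y$ and $P$ are conditionally independent given the whole array $X$.
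\end{definition}

\begin{definition}
A \emph{test of order $a$} is a positive function $F(x_1,\ldots,x_a,y,p)$ of $a+1$ symbols and a probability vector $p$. For a proper subset $S\subsetneq[a]$, possibly empty, let $F_S$ be obtained from $F$ by averaging the arguments $x_j$, $j\notin S$, independently according to $p$. The \emph{$S$-score} is $s_S=\ln(F/F_S)$.
\end{definition}

For $\vartheta>0$ put $\psi_\vartheta(s)=(1-e^{-\vartheta s})/\vartheta$. This quantity increases to $s$ as $\vartheta$ decreases to $0$.

\begin{definition}\label{good}
A prior $\pi$ and a finite set $\ma T$ of tests are \emph{$(w,\kappa,\vartheta,\gamma)$-good} if the following holds in the column model for all $1\le c\le w$, all $M$ and all attacks. With probability at least $1-\gamma^{-1}e^{-\gamma\kappa M}$, there are a test in $\ma T$, of order $a$ say, and distinct $j_1,\ldots,j_a\in[c]$ such that
\begin{equation}\label{eqgood}
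\sum_{i=1}^M\psi_\vartheta\bigl(s_S(X_{j_1i},\ldots,X_{j_ai},Y_i,P_i)\bigr)\ge(a-|S|)\kappa M\qquad\text{for all }S\subsetneq[a].
\end{equation}
\end{definition}

In a graph, $e(U,V)$ is the number of edges between disjoint vertex sets $U$ and $V$, and $\vol(U)$ is the sum of the degrees in $U$. The next lemma follows from the graphs of \cite{Alon} and the expander mixing lemma.

\begin{lemma}\label{expander}
For every $\beta>0$ there is a $d$ such that, for all large $L$, one can construct in polynomial time a $d$-regular graph on $[L]$ with $e(U,V)\ge d|U||V|/L-\beta dL$ for all disjoint $U,V$.
\end{lemma}

A vertex set $W$ is a \emph{$\xi$-spectral cluster} if at most $\xi\vol(W)$ edges leave $W$, and every partition $W=U\cup V$ satisfies
$$e(U,V)\ge\frac{\vol(U)\vol(V)}{\vol(W)}-\xi\vol(W).$$

\begin{lemma}(\cite[Theorem 1]{LNNT})\label{cluster}
There are absolute constants $\xi_0,C_0>0$ with the following property. Given a graph and $\xi\le\xi_0$, one can find in polynomial time a family of disjoint vertex sets such that, for every $\xi$-spectral cluster $W$, some member $U$ satisfies $\vol(U\triangle W)\le C_0\xi\vol(W)$.
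\end{lemma}

\section{The upper bound}

In this section we prove Theorem \ref{upper}. As in \cite{Tar}, we compare the forgery with one made without pirate $j$; see \cite{BUV} for the connection with differential privacy. In an arbitrary code some pirates are more conspicuous than others, so the sharp constant requires weights that balance their exposure. These weights must not themselves betray anyone. We choose them by the exponential mechanism of \cite{MT}.

Fix $\epsilon>0$, sufficiently small in terms of $q$ and $\eta$. Implied constants may depend on $q$ and $\epsilon$, and $o(\cdot)$ refers to $w\to\infty$. Put $\Lambda=\ln^2w$. The following lemma is verified in the Appendix.

\begin{lemma}\label{rho}
For large $w$ there is a smooth positive function $\rho$ on $[0,\infty)$ such that $\rho(0)\le w^{-5}$, $|\rho(z)-z|\le6\epsilon$ for $z\le2$, and
$$\frac{\rho'(z)^2}{\rho(z)}\le\frac1{z+\epsilon^2},\qquad(\ln\rho)'=O(\Lambda),\qquad(\ln\rho)''=O(\Lambda^2).$$
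\end{lemma}

For $z\in[0,\infty)^{\ma A}$ let $\Sigma(z)=\sum_x\rho(z_x)$, and let $\phi(z)$ be the probability vector with $\phi_x(z)=\rho(z_x)/\Sigma(z)$. Define
$$J(t)=\frac{(1-t)_++\sqrt\epsilon}{t+\epsilon^2}\qquad(t\ge0),$$
where $s_+=\max\{s,0\}$. The function $J$ is positive, decreasing and Lipschitz. If $|\sum_xz_x-1|\le\epsilon$, then $|\Sigma(z)-1|\le7q\epsilon$, and therefore
\begin{equation}\label{fisher}
\Bigl(\frac{\rho'(z_x)}{\rho(z_x)}\Bigr)^2\phi_x(z)(1-\phi_x(z))=\frac{\rho'(z_x)^2}{\rho(z_x)}\cdot\frac{\Sigma(z)-\rho(z_x)}{\Sigma(z)^2}\le J(z_x).
\end{equation}

Let $x_1,\ldots,x_w\in\ma A^N$ be arbitrary words. For a weight vector $\alpha\in[0,\infty)^w$ with mean $\bar\alpha$, define the weighted symbol frequencies $z_i(\alpha)$ of position $i$, and the exposure of pirate $j$, by
$$z_{i,x}(\alpha)=\frac1w\sum_{j:\,x_{ji}=x}\alpha_j,\qquad\Gamma_j(\alpha)=\frac1N\sum_{i=1}^NJ\bigl(z_{i,x_{ji}}(\alpha)\bigr).$$
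Put $\kappa_0=q-1+q\sqrt\epsilon$ and $B=\lceil\sqrt{J(0)/J(1)}\,\rceil$.

\begin{lemma}\label{balance}
There is an $\alpha\in[0,B]^w$ with $\bar\alpha=1$ and $\alpha_j^2\Gamma_j(\alpha)\le\kappa_0$ for every $j$.
\end{lemma}
\begin{proof}
On the simplex $\bar\alpha=1$ we have $J(1)\le\Gamma_j\le J(0)$. Map $\alpha$ to the multiple of $(\Gamma_j(\alpha)^{-1/2})_j$ that has mean $1$. By Brouwer's theorem this map has a fixed point $\alpha$. Its entries lie in $(0,B]$, and $\mu=\alpha_j^2\Gamma_j(\alpha)$ does not depend on $j$. Since $\frac1w\sum_j1/\alpha_j\ge1$,
$$\mu\le\frac1w\sum_j\alpha_j\Gamma_j(\alpha)=\frac1N\sum_i\sum_xz_{i,x}J(z_{i,x})\le\frac1N\sum_i\sum_x(1-z_{i,x}+\sqrt\epsilon)=\kappa_0.\qedhere$$
\end{proof}

Let $\ma G=\{0,1/w,2/w,\ldots,B\}^w$, $\beta=6\epsilon^{-1}w\ln w$, and
$$\Phi(\alpha)=|\bar\alpha-1|+\max_j\bigl(\alpha_j^2\Gamma_j(\alpha)-\kappa_0\bigr)_+.$$
The attack has two steps.
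\begin{enumerate}
\item Choose $\alpha\in\ma G$ with probability proportional to $e^{-\beta\Phi(\alpha)}$.
\item Independently for each $i$, draw $y_i$ from $\phi(z_i(\alpha))$ conditioned on $y_i\in\{x_{1i},\ldots,x_{wi}\}$.
\end{enumerate}
Let $\nu$ be the law of $(\alpha,y)$. Write $\alpha^j$ for $\alpha$ with its $j$-th entry replaced by $0$. Define a second law $\nu_j$ by choosing $\alpha\in\ma G$ with probability proportional to $e^{-\beta\Phi(\alpha^j)}$ and then drawing each $y_i$ independently from $\phi(z_i(\alpha^j))$, without conditioning. Neither $\Phi(\alpha^j)$ nor $z_i(\alpha^j)$ depends on $x_j$, so $\nu_j$ does not depend on $x_j$.

\begin{lemma}\label{compare}
Under the hypotheses of Theorem \ref{upper}, with $A$ large, the event
$$\nu(\alpha,y)\le n^{1-\eta/5}\,\nu_j(\alpha,y)\quad\text{for all }j\in[w]$$
has $\nu$-probability at least $1-w^{-w}-wn^{-\eta^2/720}$.
\end{lemma}
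\begin{proof}
We begin with the weights. Rounding the vector of Lemma \ref{balance} gives $\min_{\ma G}\Phi=O(1/w)\le\epsilon/2$. As $|\ma G|\le w^{2w}$,
$$\nu(\Phi>\epsilon)\le w^{2w}e^{-\beta\epsilon/2}=w^{-w}.$$
Passing from $\alpha$ to $\alpha^j$ makes the $j$-th term of the maximum vanish, and changes $\bar\alpha$ and the other terms by $O(1/w)$. Hence $\Phi(\alpha^j)\le\Phi(\alpha)+O(1/w)$. Also
$$\sum_{\alpha\in\ma G}e^{-\beta\Phi(\alpha^j)}\le(Bw+1)\sum_{\alpha\in\ma G}e^{-\beta\Phi(\alpha)}.$$
The marginals therefore satisfy
\begin{equation}\label{weights}
\nu(\alpha)\le(Bw+1)e^{O(\beta/w)}\nu_j(\alpha)=w^{O(1)}\nu_j(\alpha).
\end{equation}

Now fix $j$, and fix $\alpha$ with $\Phi(\alpha)\le\epsilon$. A symbol excluded in step 2 has frequency $0$, so the conditioning removes mass $O(w^{-5})$. Thus
\begin{equation}\label{symbols}
\frac{\nu(y\mid\alpha)}{\nu_j(y\mid\alpha)}\le(1+O(w^{-5}))^N\exp\Bigl(\sum_i\ell_i\Bigr),\qquad\ell_i=\ln\frac{\phi_{y_i}(z_i(\alpha))}{\phi_{y_i}(z_i(\alpha^j))}.
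\end{equation}
For a given $i$ write $x=x_{ji}$, $t=z_{i,x}(\alpha)$, $\varphi=\phi_x(z_i(\alpha))$ and
$$\Delta=\ln\rho(t)-\ln\rho(t-\alpha_j/w)=\frac{\alpha_j}w\cdot\frac{\rho'(t)}{\rho(t)}+O(\Lambda^2/w^2)=O(\Lambda/w).$$
With $v_i=\Delta^2\varphi(1-\varphi)$ we have
$$\ell_i=\Delta\one[y_i=x]+\ln(1-\varphi+\varphi e^{-\Delta})=\Delta(\one[y_i=x]-\varphi)+\frac{v_i}2+O(|\Delta|^3).$$
So under $\nu(\cdot\mid\alpha)$ the $\ell_i$ are independent, $|\ell_i|=o(1)$, and $\ell_i$ has mean $v_i/2+o(w^{-2})$ and variance $v_i+o(w^{-2})$. By \eqref{fisher}, $v_i\le\alpha_j^2J(t)/w^2+o(w^{-2})$. Since $\Phi(\alpha)\le\epsilon$, this gives
$$\sum_iv_i\le\frac N{w^2}\bigl(\alpha_j^2\Gamma_j(\alpha)+o(1)\bigr)\le\frac N{w^2}\bigl(\kappa_0+\epsilon+o(1)\bigr).$$
By the bound on $N$ and the choice of $\epsilon$, the sum $\sum_i\ell_i$ has mean at most $(1-\eta/3)\ln n$ and variance at most $2\ln n$. By Bernstein's inequality it exceeds $(1-\eta/4)\ln n$ with probability at most $n^{-\eta^2/720}$. When it does not, \eqref{weights} and \eqref{symbols} give
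$$\frac{\nu(\alpha,y)}{\nu_j(\alpha,y)}\le w^{O(1)}n^{O(w^{-3})}n^{1-\eta/4}\le n^{1-\eta/5}.$$
A union bound over $j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Choose distinct users $u_1,\ldots,u_w$ uniformly and independently of the key, and run the attack on $x_j=E_K(u_j)$. Given the key and the users other than $u_j$, the law $\nu_j$ is determined, while $u_j$ is uniform on $n-w+1$ values. Hence
$$\E\,\nu_j\bigl(T_K(y)=u_j\bigr)\le\frac1{n-w+1}.$$
By Lemma \ref{compare}, some pirate is accused with probability at most
$$w^{-w}+wn^{-\eta^2/720}+\frac{w\,n^{1-\eta/5}}{n-w+1}\le\frac1w$$
when $A$ is large. Some fixed coalition does at least as well as the random one.
\end{proof}

\section{Concatenation without loss of rate}

In a concatenated code, an inner tracer names one pirate in each block. Different blocks may name different pirates, so a given pirate may be seen in only a fraction $1/w$ of them. This forces the outer rate down to about $1/w$.

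We avoid the loss by hiding which positions belong to which block. The attack then looks the same in nearly all blocks, and a suitable test finds the \emph{same} pirate in nearly all of them. Secret shuffling of positions was used in \cite{BS} and \cite{Lip}. To tell which inner answers belong together, we link them along an expander, a device from sparse recovery \cite{GLPS}, \cite{LNNT}.

\begin{theorem}\label{reduction}
For all $q,a_0$ and all $\eta,\vartheta,\gamma\in(0,1)$ there is a constant $A$ with the following property. Let $w\ge2$, and let $(\pi,\ma T)$ be $(w,\kappa,\vartheta,\gamma)$-good, where $0<\kappa\le\ln q$ and $\ma T$ has at most $a_0$ tests, each of order at most $a_0$. Then for $n\ge w^A$ there is a $(w,n^{-1/A})$-secure scheme of length $N=\lceil(1+\eta)\ln n/\kappa\rceil$. Its algorithms take at most $(Nw\ln n)^A$ steps, where drawing a random sample or evaluating a score counts as one step.
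\end{theorem}

\subsection{The scheme}

Let $\delta=\eta/20$. Choose $\beta>0$ with $4\beta\le\xi_0$ and $(3+8C_0)\beta<\delta/2$. Take $d$ from Lemma \ref{expander} and put $t=\lceil d/\delta\rceil$. Let $m_0$ be a large constant, and let $A$ be large in terms of $m_0$. Set
$$k=\lceil\log_2n\rceil,\quad k'=\lceil\delta k\rceil,\quad m=\lceil m_0\log_2(wk)\rceil,\quad L=\Bigl\lceil\frac{k+k'}{(1-2\delta)tm}\Bigr\rceil,\quad Q=2^{(d+t)m}.$$
Then $Q=(wk)^{O(1)}$. Since $k\ge A\log_2w\ge A$, we can make $L$ as large as we wish by increasing $A$. For large $A$,
\begin{equation}\label{size}
\ln n\le L\ln Q\le(1+5\delta)\ln n.
\end{equation}
Let $G$ be the graph of Lemma \ref{expander}, and call its vertices \emph{blocks}. Take a Reed--Solomon code of length $L$ and dimension $\lfloor(1-\delta)L\rfloor$ over $\mathbb F_{2^{tm}}$. It encodes $k+k'$ bits, and fewer than $\delta L/2$ errors can be corrected in polynomial time. A \emph{label} consists of $d$ \emph{colours} in $\mathbb F_2^m$ and one \emph{data symbol} in $\mathbb F_{2^{tm}}$, so there are $Q$ labels. We identify the users with distinct strings of $k$ bits.

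\emph{The key.} It consists of the following independent choices.
\begin{enumerate}
\item A tag function $f$, given by the first $k'$ bits of a uniformly random polynomial of degree at most $w$ over $\mathbb F_{2^k}$. Any $w+1$ of its values are independent and uniform.
\item For each edge $e$ of $G$, a uniformly random linear map $h_e:\mathbb F_2^k\to\mathbb F_2^m$.
\item For each position $i\in[N]$, a uniformly random block $\sigma(i)$.
\item For each position $i$, a vector $P_i$ drawn from $\pi$, and symbols $R_i(\lambda)$ drawn independently from $P_i$, one for each label $\lambda$.
\end{enumerate}

\emph{Encoding.} The label $\lambda_b(u)$ of user $u$ in block $b$ has the colours $h_e(u)$, for the $d$ edges $e$ at $b$ in a fixed order. Its data symbol is the $b$-th symbol of the Reed--Solomon encoding of $(u,f(u))$. Put
$$E_K(u)_i=R_i\bigl(\lambda_{\sigma(i)}(u)\bigr).$$

\emph{Tracing.} Let $\tau=(1+\delta)\ln Q$. Given $y$, do the following for each test in $\ma T$, where $a$ denotes its order.
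\begin{enumerate}
\item In each block $b$, find all tuples $(\lambda_1,\ldots,\lambda_a)$ of distinct labels such that
\begin{equation}\label{pass}
\sum_{i:\,\sigma(i)=b}s_S\bigl(R_i(\lambda_1),\ldots,R_i(\lambda_a),y_i,P_i\bigr)\ge(a-|S|)\tau\qquad\text{for all }S\subsetneq[a].
\end{equation}
The \emph{list} of $b$ consists of the labels occurring in these tuples.
\item Discard every list in which two labels give the same colour to some edge. Form a graph $H$ on the pairs $(b,\lambda)$ with $\lambda$ in the surviving list of $b$. Join $(b,\lambda)$ to $(b',\lambda')$ if $bb'$ is an edge of $G$ to which $\lambda$ and $\lambda'$ give the same colour. A vertex of $H$ has at most one neighbour in each adjacent block, so its degree is at most $d$.
\item Apply Lemma \ref{cluster} to $H$ with $\xi=4\beta$. For each set $U$ found, keep its vertices of degree at least $d/2$. In each block with exactly one kept vertex read its data symbol, and in the other blocks read $0$. Run the Reed--Solomon decoder. If it returns a pair $(u,g)$, call this pair a \emph{candidate}.
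\end{enumerate}
Finally, accuse the user $u$ of the first candidate with $u\in[n]$ and $g=f(u)$. If there is none, output $\bot$.

All of this takes time polynomial in $N$, $w$, $k$ and $Q^{a_0}$, as required.

\subsection{The error probability}

Fix a coalition $u_1,\ldots,u_c$ with $1\le c\le w$, and an attack. Constants implied by $\Omega(1)$ do not depend on $w$, $n$ or $A$. A block is \emph{crowded} if two pirates have the same colour on some edge at it. A block is \emph{polluted} for a test if its list contains a label that no pirate has in that block.

\begin{lemma}\label{inner}
With probability $1-n^{-\Omega(1)}$ there are a test and a pirate $u$ such that all but at most $\beta L$ blocks $b$ are neither crowded nor polluted and have $\lambda_b(u)$ in their list.
\end{lemma}
\begin{proof}
The proof has three parts.

1) \emph{Crowded blocks.} On each edge independently, two pirates share a colour with probability at most $w^22^{-m}$. So more than $\beta L/3$ blocks are crowded with probability at most
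$$2^{dL}(w^22^{-m})^{\beta L/6}\le2^{-\beta mL/24}=n^{-\Omega(1)},$$
as $m_0$ is large. From now on fix $f$ and the maps $h_e$, with at most $\beta L/3$ crowded blocks. Let $L'$ be the number of uncrowded blocks.

2) \emph{Missing labels.} Let $I$ be the set of positions assigned to uncrowded blocks, and let $M=|I|$. By Hoeffding's inequality, $M\ge(1-\delta)N$ except with probability $e^{-\delta^2N}=n^{-\Omega(1)}$. In that case \eqref{size} gives
\begin{equation}\label{margin}
\kappa M/L\ge(1+2\delta)\ln Q.
\end{equation}
Condition on such an $I$ and on the key at all positions outside $I$.

In an uncrowded block the pirates have distinct labels. So for $i\in I$ their symbols are independent samples from $P_i$, \emph{whichever uncrowded block $\sigma(i)$ is}. The attack sees only the pirates' symbols. It follows that the vectors $P_i$, the pirates' symbols and the $y_i$, for $i\in I$, follow the column model. It also follows that they are jointly independent of $(\sigma(i))_{i\in I}$, whose entries are independent and uniform on the uncrowded blocks.

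By Definition \ref{good}, with probability $1-n^{-\Omega(1)}$ some test and some $j_1,\ldots,j_a$ satisfy \eqref{eqgood}. Condition on such an outcome of the column model and fix such a choice. Let $s_{S,i}$ be the $S$-score of these pirates at position $i$. Call an uncrowded block $b$ \emph{$S$-weak} if $\sum_{\sigma(i)=b}s_{S,i}<(a-|S|)\tau$. For a set $\ma B$ of uncrowded blocks,
$$\E\exp\Bigl(-\vartheta\sum_{i:\,\sigma(i)\in\ma B}s_{S,i}\Bigr)=\prod_{i\in I}\Bigl(1-\frac{\vartheta|\ma B|}{L'}\psi_\vartheta(s_{S,i})\Bigr)\le\exp\Bigl(-\vartheta|\ma B|(a-|S|)\frac{\kappa M}L\Bigr).$$
By Markov's inequality and \eqref{margin}, all blocks of $\ma B$ are $S$-weak with probability at most $Q^{-\vartheta\delta|\ma B|}$. Hence the probability that more than $\beta L/3$ blocks are weak, each for some $S$, is at most
$$2^{a+L}Q^{-\vartheta\delta2^{-a}\beta L/3}=n^{-\Omega(1)}.$$
In every other uncrowded block the labels of $u_{j_1},\ldots,u_{j_a}$ satisfy \eqref{pass}. We take $u=u_{j_1}$.

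3) \emph{Polluted blocks.} Fix any test, and condition on $\sigma$, the $P_i$, the pirates' codewords and $y$. The symbols $R_i(\lambda)$, where $\lambda$ is not a pirate's label in block $\sigma(i)$, are still independent samples from $P_i$. Consider a block and a tuple of distinct labels, and let $S$ be the set of its entries that are pirates' labels. If $S\ne[a]$, then by the definition of $F_S$ the exponential of the sum in \eqref{pass} has mean $1$. So the tuple passes with probability at most $e^{-(a-|S|)\tau}$, and the block is polluted with probability at most
$$\sum_{S\subsetneq[a]}w^{|S|}(Qe^{-\tau})^{a-|S|}\le(2w)^aQ^{-\delta}\le Q^{-\delta/2}.$$
Different blocks use different positions, so these events are independent. More than $\beta L/3$ of them occur with probability at most $2^LQ^{-\delta\beta L/6}=n^{-\Omega(1)}$. A union bound over the tests and the three parts proves the lemma.
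\end{proof}

\begin{lemma}\label{outer}
If the conclusion of Lemma \ref{inner} holds, then $(u,f(u))$ is a candidate.
\end{lemma}
\begin{proof}
Call the at most $\beta L$ exceptional blocks \emph{bad}, and the others \emph{sound}. The list of a sound block consists of pirates' labels, which differ on every edge, so it is not discarded. Let $W$ be the set of vertices $(b,\lambda_b(u))$ with $b$ sound. The subgraph of $H$ on $W$ is a copy of the subgraph of $G$ on the sound blocks, and every edge leaving $W$ goes to a bad block. Hence at most $\beta dL$ edges leave $W$, and
$$dL/2\le(1-2\beta)dL\le\vol(W)\le dL.$$
For a partition $W=V\cup V'$, Lemma \ref{expander} gives
$$\frac{\vol(V)\vol(V')}{\vol(W)}\le\frac{d|V||V'|}{(1-2\beta)L}\le\frac{d|V||V'|}L+\beta dL\le e(V,V')+2\beta dL.$$
So $W$ is a $4\beta$-spectral cluster, and one of the sets $U$ has $\vol(U\triangle W)\le4C_0\beta dL$.

At most $8C_0\beta L$ vertices of $U\triangle W$ have degree at least $d/2$. At most $2\beta L$ vertices of $W$ have degree below $d/2$, since the block of such a vertex has more than $d/2$ bad neighbours. The word read from $U$ therefore differs from the encoding of $(u,f(u))$ in at most $(3+8C_0)\beta L<\delta L/2$ blocks, and it is decoded correctly.
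\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
By the two lemmas, with probability $1-n^{-\Omega(1)}$ some pirate is a candidate with the correct tag. It remains to exclude innocent users. Condition on the pirates' tags, the parts of the key other than $f$, and the coins of the attack. These determine all the candidates, of which there are at most $a_0LQ$. The tag of any innocent user is still uniform. So an innocent candidate has the correct tag with probability at most $a_0LQ2^{-k'}$. By \eqref{size} this is at most $n^{-\delta/2}$ for large $A$. The total error is $n^{-\Omega(1)}\le n^{-1/A}$.
\end{proof}

\section{The lower bound}

It remains to find good priors and tests. For fixed $w$ we test several labels jointly, as in \cite{AT} and \cite{Mou}.

\begin{lemma}\label{fixed}
For all $w,q\ge2$ and $0<\kappa<C_{w,q}$ there are $\vartheta,\gamma\in(0,1)$ and a $(w,\kappa,\vartheta,\gamma)$-good pair $(\pi,\ma T)$ described by finitely many rational numbers.
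\end{lemma}
\begin{proof}
Choose $\kappa'$ with $\kappa<\kappa'<C_{w,q}$. By continuity there is a finitely supported rational prior $\pi$ with $I(X_1,\ldots,X_w;Y\mid P)\ge w\kappa'$ for every admissible channel. There are finitely many values of $c$, so we may treat each separately.

Let $\theta$ be an admissible channel with $c\le w$ inputs, and let $V_\theta$ be the resulting law of $(P,X_1,\ldots,X_c,Y)$. Adding unused inputs shows that $I(X_{[c]};Y\mid P)\ge c\kappa'$. Let $U\subseteq[c]$ be a minimal nonempty set with $I(X_U;Y\mid P)\ge|U|\kappa'$. Let $F(x_U,y,p)$ be the average of $\theta(y\mid x)$ over the inputs outside $U$, drawn from $p$. For $S\subsetneq U$ the function $F_S$ is the conditional law of $Y$ given $X_S$ and $P$. By minimality,
$$\E_{V_\theta}\,s_S=I(X_U;Y\mid P)-I(X_S;Y\mid P)\ge(|U|-|S|)\kappa'.$$
Both $F$ and $F_S$ are positive on the support of $V_\theta$. So we may replace $F$ by a nearby positive rational function, and choose $\vartheta$ small, in such a way that
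\begin{equation}\label{open}
\E_V\,\psi_\vartheta(s_S)>(|U|-|S|)\kappa\qquad\text{for all }S\subsetneq U
\end{equation}
holds for $V=V_\theta$. It then holds for all $V$ near $V_\theta$ and all smaller $\vartheta$. The set of all $V_\theta$ is compact. Hence there are a finite set $\ma T$ of tests and numbers $\vartheta,\xi>0$ such that every law within $\xi$ of some $V_\theta$, in the maximum norm, satisfies \eqref{open} for some $U$ and some test in $\ma T$.

In the column model, let $\hat V(p,x,y)$ be the empirical law of the $M$ columns. Define the admissible channel $\theta(y\mid x)=\hat V(x,y)/\hat V(x)$, making any admissible choice when $\hat V(x)=0$. Let $V(x)$ be the true probability of the column $x$, and let $\pi(p\mid x)$ be the posterior law of $P$. Given $X$ and $Y$, the $P_i$ are independent with their posterior laws. By Hoeffding's inequality, except with probability $O(e^{-\xi^2M/2})$,
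$$|\hat V(p,x,y)-\hat V(x,y)\pi(p\mid x)|\le\xi/2\quad\text{and}\quad|\hat V(x)-V(x)|\le\xi/2$$
for all $p,x,y$. Then $\hat V$ is within $\xi$ of $V(x)\pi(p\mid x)\theta(y\mid x)=V_\theta(p,x,y)$. Inequality \eqref{open} for $\hat V$ gives \eqref{eqgood}.
\end{proof}

The tests above may have order $w$, which would put $w$ in the exponent of the running time. For large $w$ one test of order one is enough. We use a damped form of the score of \cite{OSD} and \cite{Laa}. The damping is chosen so that an exact identity survives.

\begin{lemma}\label{large}
For all $q\ge2$ and $0<\eta<1$ there are $\epsilon,\vartheta,\gamma\in(0,1)$ such that the following holds for all large $w$. Let $\pi$ be the Dirichlet distribution with all $q$ parameters equal to $1/2$, and let
$$u(t)=\frac{\sqrt t}{\sqrt t+\epsilon},\qquad g(x,y,p)=u(p_y)\Bigl(\frac{\one[x=y]}{p_y}-1\Bigr),\qquad F=1+\frac gw.$$
Then $(\pi,\{F\})$ is $(w,\kappa,\vartheta,\gamma)$-good for $\kappa=(1-\eta)(q-1)/(2w^2)$.
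\end{lemma}
\begin{proof}
We have $g\ge-1$, and $g$ has mean $0$ when $x$ is drawn from $p$. So $F>0$, $F_\emptyset=1$, and the only score is $\ln F$. Consider one column $X=(X_1,\ldots,X_c)$, in which the symbol $x$ occurs $m_x$ times. For a symbol $y$ with $m=m_y\ge1$, write
$$t=P_y,\qquad g_j=g(X_j,y,P),\qquad Z_y=\sum_{j=1}^c\psi_\vartheta\bigl(\ln(1+g_j/w)\bigr).$$
Put $v(t)=u(t)^2(1-t)/t$, and note that $u(t)^2/t\le\epsilon^{-2}$.

We first bound the mean of $Z_y$. Given $X$, the density of $t$ is proportional to $\omega(t)=t^{m-1/2}(1-t)^{c-m+(q-3)/2}$. The function $(1-t)\omega(t)u(t)$ vanishes at $1$. It also vanishes at $0$, because $m\ge1$. Its derivative is
$$\omega\cdot\Bigl[u\Bigl(\frac mt-c\Bigr)-\frac{(1-t)u}{2t}-\frac{q-1}2u+(1-t)u'\Bigr].$$
We integrate this over $(0,1)$. Since $u'=u(1-u)/(2t)$ and $\sum_jg_j=u\cdot(m/t-c)$, we obtain
\begin{equation}\label{identity}
\E\Bigl[\sum_jg_j\Bigm|X\Bigr]=\frac12\,\E\bigl[(q-1)u(t)+v(t)\mid X\bigr].
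\end{equation}
A direct calculation gives
\begin{equation}\label{squares}
\sum_jg_j^2=cv+\frac{u^2}{t^2}(m-ct)(1-2t)\le wv+\frac{|m-ct|}{\epsilon^2t}.
\end{equation}
Let $\vartheta\le1/2$. For $z\ge-1/w$ and $w$ large in terms of $\vartheta$, Taylor's theorem gives
\begin{equation}\label{taylor}
z-\frac{1+2\vartheta}2z^2\le\psi_\vartheta(\ln(1+z))\le z.
\end{equation}
Combining \eqref{identity}, \eqref{squares} and \eqref{taylor},
$$w\,\E[Z_y\mid X]\ge\frac{q-1}2-\frac\vartheta{\epsilon^2}-\sum_{x\in\ma A}\E\Bigl[\frac{q-1}2(1-u(P_x))+\frac{|m_x-cP_x|}{\epsilon^2wP_x}\Bigm|X\Bigr].$$
The right side does not depend on $y$. By dominated convergence, $\E(1-u(P_x))\to0$ as $\epsilon\to0$. Likewise
$$\E\,\frac{|m_x-cP_x|}{wP_x}\le\E\min\{2,(wP_x)^{-1/2}\}\to0\qquad(w\to\infty).$$
We take $\epsilon$ small, then $\vartheta$ small, and then $w$ large. The quantity $\mu(X)=\min_{y:\,m_y\ge1}\E[Z_y\mid X]$ then satisfies
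$$\E\,\mu(X)\ge(1-\eta/2)\frac{q-1}{2w}.$$

We turn to the lower tail. Since $\psi_\vartheta$ is increasing, \eqref{taylor} gives $-2\le Z_y\le\sum_jg_j/w$. Hence
$$Z_y^2\le\Xi:=4+\frac1{w^2}\sum_{x\in\ma A}u(P_x)^2\Bigl(\frac{m_x}{P_x}-c\Bigr)^2,\qquad\E\,\Xi\le4+\frac q{\epsilon^2w}\le5.$$
Let $\lambda=\eta/(40w)$. As $-\lambda Z_y\le1$, every $y$ in the column satisfies
$$\E[e^{-\lambda Z_y}\mid X]\le1-\lambda\mu(X)+\lambda^2\,\E[\Xi\mid X].$$
Let $Z$ be the sum of $Z_{Y_i}$ over the $M$ columns of the column model. Given all the columns and $Y$, the $P_i$ are independent with their posterior laws. The bound just obtained does not involve $Y$, and the columns are independent. Therefore $\E\,e^{-\lambda Z}\le\exp(-M(\lambda\,\E\mu-5\lambda^2))$, and
$$\Pr[Z<w\kappa M]\le\exp\Bigl(-M\Bigl(\frac{\lambda\eta(q-1)}{4w}-5\lambda^2\Bigr)\Bigr)\le e^{-\eta^2\kappa M/160}.$$
If $Z\ge w\kappa M$, then one of the $c\le w$ pirates contributes at least $\kappa M$ to $Z$. This is \eqref{eqgood}, so we may take $\gamma=\eta^2/160$.
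\end{proof}

\begin{remark}\label{precision}
Exact real arithmetic is not needed. The prior of Lemma \ref{large} is obtained by normalizing the squares of $q$ independent Gaussian variables. With polynomially many bits of precision, we can couple the implemented key with the ideal one so that, except with probability $2^{-N}$, the map $\sigma$ and the symbols $R_i(\lambda)$ coincide and every sum in \eqref{pass} is computed to within $1$. An error of $1$ multiplies the bounds in parts 2 and 3 of Lemma \ref{inner} by at most $e$ per block, which is absorbed by the choice of $m_0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $\eta'=\eta/10$. For each fixed $w$, Lemma \ref{fixed} and Theorem \ref{reduction} give schemes whose error tends to $0$ as $n\to\infty$, and whose rate $(\ln n)/N$ is as close to $C_{w,q}$ as we wish. By Theorem \ref{upper}, there is therefore a $w_0=w_0(q,\eta)$ such that
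$$C_{w,q}\le\frac{q-1}{(2-\eta')w^2}\qquad\text{for all }w\ge w_0.$$
Increase $w_0$ so that Lemma \ref{large} applies with $\eta'$. For $w\ge w_0$, Theorem \ref{reduction} with $a_0=1$ and Remark \ref{precision} give a scheme of length
$$\Bigl\lceil\frac{1+\eta'}{1-\eta'}\cdot\frac{2w^2\ln n}{q-1}\Bigr\rceil\le\frac{(2+\eta)w^2\ln n}{q-1}\le(1+\eta)\frac{\ln n}{C_{w,q}},$$
with constants that do not depend on $w$. For the finitely many $w<w_0$ we use Lemma \ref{fixed} with $\kappa=(1-\eta')C_{w,q}$. In all cases $N=O(w^2\ln n)$, so a single large $A$ gives the stated error and running time.
\end{proof}

\begin{corollary}\label{all}
For all $n\ge w\ge2$ and $0<\varepsilon<1$ there is a binary $(w,\varepsilon)$-secure scheme of length $O(w^2\ln(n/\varepsilon))$ whose key generation, encoding and tracing take time polynomial in its length.
\end{corollary}
\begin{proof}
Apply Theorem \ref{lower} with $q=2$, $\eta=1/2$ and $\lceil(n/\varepsilon)^A\rceil$ users, and keep $n$ of them.
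\end{proof}

\section{Conclusions}

We have found the optimal length of collusion-secure codes, including the leading constant, for growing coalitions of size $n^{o(1)}$. We have also shown that this length, and the capacity for each fixed coalition size, can be approached with tracing time polynomial in the length.

Three problems remain. First, the exponent $A$ in Theorem \ref{lower} is large and depends on $\eta$, and a tracer running in nearly linear time would be of practical interest. Second, our bounds do not determine the leading constant when $w$ is a fixed power of $n$. Third, both of our arguments concern tracing with a secret key. They do not close the gap between $\Omega(1/w^2)$ and $O(\log w/w^2)$ for the rate of frameproof codes.

\appendix
We prove Lemma \ref{rho}. Put
$$r(t)=\Lambda^{-1}\ln\bigl(1+e^{\Lambda(t-2\epsilon)}\bigr),\qquad\rho(z)=r\bigl(\sqrt{z+\epsilon^2}\bigr)^2.$$
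Then $\rho(0)=r(\epsilon)^2\le e^{-2\Lambda\epsilon}\le w^{-5}$ for large $w$. From $(t-2\epsilon)_+\le r(t)\le(t-2\epsilon)_++1/\Lambda$ we get $|\sqrt{\rho(z)}-\sqrt z|\le2\epsilon$. For $z\le2$ and small $\epsilon$ this gives
$$|\rho(z)-z|\le2\epsilon(2\sqrt2+2\epsilon)\le6\epsilon.$$
Since $0\le r'\le1$,
$$\frac{\rho'(z)^2}{\rho(z)}=\frac{r'(\sqrt{z+\epsilon^2})^2}{z+\epsilon^2}\le\frac1{z+\epsilon^2}.$$
Finally, $\ln(1+s)\ge s/(1+s)$ gives $r'\le\Lambda r$, and we also have $0\le r''\le\Lambda r'$. The first two derivatives of $\sqrt{z+\epsilon^2}$ are bounded on $[0,\infty)$. Hence $(\ln\rho)'=O(\Lambda)$ and $(\ln\rho)''=O(\Lambda^2)$.

\end{document}
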